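\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A short proof of deformation finiteness]
{A Short Proof of Deformation Finiteness for Real Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single hyperk\"ahler rotation takes a real irreducible
holomorphic symplectic manifold to one with a real polarization whose degree
is bounded in terms of the complex deformation class. This gives a short proof
of the finiteness theorem of Degtyarev, Itenberg, and Kharlamov.
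\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A compact complex manifold $X$ of K\"ahler type is called \emph{irreducible
holomorphic symplectic} if it is simply connected and its holomorphic $2$-forms
are the constant multiples of one symplectic form~$\omega$. A \emph{compact
hyperk\"ahler manifold} is a pair $(X,\gamma)$ consisting of such a manifold
and a K\"ahler class $\gamma\in H^2(X;\R)$.

A \emph{real manifold} is a complex manifold $X$ together with an
anti-holomorphic involution~$\sigma$, its \emph{real structure}. For a
hyperk\"ahler manifold one also requires $\gamma$ to be \emph{skew-invariant},
$\sigma^*\gamma=-\gamma$. An \emph{equivariant family} is a proper holomorphic
submersion $\mathcal X\to B$ of real manifolds that commutes with the real
structures. Its fibers over the fixed locus $B_\R$ are real manifolds. Fibers
over the same connected component of $B_\R$ are declared equivalent, and this
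relation, together with isomorphisms, generates the \emph{equivariant
deformation equivalence}. If K\"ahler classes are part of the data, they are
allowed to vary continuously.

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Degtyarev, Itenberg, Kharlamov \cite{DIK}]\label{main}
The real compact hyperk\"ahler manifolds of any fixed complex deformation type
fall into finitely many equivariant deformation classes.
\end{theorem}

The proof in \cite{DIK}, the only one known to us, follows the plan of
Huybrechts' complex finiteness theorem~\cite{H3}: deform the manifold until it
has a polarization of bounded degree, and apply the Koll\'ar--Matsusaka
theorem. The deformation is built there from six moves in a real period space.
Two of them are hyperk\"ahler rotations, two are perturbations that rely on an
equivariant local Torelli theorem, and two require a description of the
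K\"ahler cone at a generic \emph{real} period. (The finiteness of the set of
real structures on a \emph{fixed} manifold, up to conjugation, is a different
statement; it is due to Cattaneo and Fu~\cite{CF}.)

We keep the plan and replace the six moves with one rotation. There are two
observations. First, a given skew-invariant class $l$ acquires type $(1,1)$
somewhere on the circle of real rotations, because a plane always contains a
nonzero vector orthogonal to~$l$. Second, to see that $\pm l$ is ample one only
needs to control the skew-invariant part of the Picard group, and this can be
done by choosing the K\"ahler class on the \emph{original} manifold. Thus, we
need no markings, period spaces, or equivariant local deformation theory, and
we use only the openness and convexity of the K\"ahler cone.

The description of the generic K\"ahler cone is replaced with Huybrechts'
projectivity criterion. Both rest on the Demailly--P\u aun theorem~\cite{DP},
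see~\cite{H2}, and we do not claim to avoid that theorem. The gain is that the
criterion holds for all manifolds, so that it needs no adaptation to the real
setting.

The remaining ideas are known. The use of the criterion to show that a positive
generator of the Picard group is ample up to sign is taken from~\cite{H3}, and
twistor families of very general K\"ahler classes are a standard tool,
cf.~\cite{H1}. Corollaries~\ref{rotation} and~\ref{bounded} and
Lemma~\ref{lattice} have counterparts in~\cite{DIK}; we prove them in full. For
real $K3$-surfaces, hyperk\"ahler rotation underlies Donaldson's trick,
see~\cite{RES}. The new step is Lemma~\ref{key}.

\section{Rotations and polarizations}\label{tools}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension~$2n$. We
use the following standard facts, see \cite{Be}, \cite{F}, and
\cite[\S1]{H1}. The group $L=H^2(X;\Z)$ carries a primitive nondegenerate
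integral symmetric bilinear form $(\,\cdot\,,\cdot\,)$, the
\emph{Beauville--Bogomolov form}, such that
\begin{equation}\label{fujiki}
\int_Xx^{2n}=\mu\,(x,x)^n,\qquad x\in L,
\end{equation}
for some constant $\mu>0$. The form and the constant are preserved by
deformations. K\"ahler classes have positive square, and so do the classes
$\omega_+=[\operatorname{Re}\omega]$ and $\omega_-=[\operatorname{Im}\omega]$.
The space $H^{1,1}(X;\R)$ is the orthogonal complement of $\omega_+$
and~$\omega_-$.

Let $\sigma$ be a real structure on~$X$, and let $L_\pm\subset L$ be the
$(\pm1)$-eigenlattices of~$\sigma^*$. If $\kappa$ is a K\"ahler class, so is
$-\sigma^*\kappa$, and hence $\kappa-\sigma^*\kappa$ is a skew-invariant
K\"ahler class. By~\eqref{fujiki}, the involution $\sigma^*$ preserves the form
up to sign. Evaluating at $\kappa-\sigma^*\kappa$, we see that it is an
isometry. Hence, $L_+$ and $L_-$ are orthogonal and nondegenerate.

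The map $\omega\mapsto\overline{\sigma^*\omega}$ is an anti-linear involution
of the line $H^0(X;\Omega^2_X)$. Therefore, we can and always do choose
$\omega$ so that $\sigma^*\omega=\bar\omega$. Then
$\omega_\pm\in L_\pm\otimes\R$, and the space of skew-invariant real
$(1,1)$-classes is
\begin{equation}\label{V}
V=\{x\in L_-\otimes\R\mid(x,\omega_-)=0\}.
\end{equation}
This space is nondegenerate, since $(\omega_-,\omega_-)>0$. The skew-invariant
K\"ahler classes form a nonempty open convex cone $\cK_-\subset V$.

The first tool is Yau's theorem~\cite{Y} combined with the twistor
construction, see \cite{Be} and \cite[\S3]{HKLR}. Denote by $I$ the complex
structure of~$X$.

\begin{theorem}\label{yau}
Each K\"ahler class $\gamma$ on $X$ is the class of a unique Ricci flat
K\"ahler metric~$g$. Put $\rho_A=g(A\,\cdot\,,\cdot\,)$. There are parallel
orthogonal complex structures $J$, $K$ such that $IJ=-JI=K$ and
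$\rho_J+i\rho_K$ is a positive multiple of~$\omega$. The sphere
\[
S=\{aI+bJ+cK\mid a^2+b^2+c^2=1\}\cong\PP^1
\]
is the base of a holomorphic family $X\times S\to S$, the complex structure at
a point $(x,A)$ being the direct sum of $A$ and the standard structure of~$S$.
Each fiber $(X,A)$ is an irreducible holomorphic symplectic manifold, with
K\"ahler form $\rho_A$ and holomorphic symplectic form $\rho_{A'}+i\rho_{AA'}$,
where $A'\in S$ is any element anticommuting with~$A$. \qed
\end{theorem}

\begin{corollary}\label{rotation}
Let $\gamma\in\cK_-$, and let $w\in\R\omega_-+\R\gamma$ be a nonzero vector.
Then there is a fiber $Y=(X,A)$ on which $\sigma$ is a real structure, such
that $(Y,\sigma)$ is equivariantly deformation equivalent to $(X,\sigma)$ and
\[
L_-\cap H^{1,1}(Y)=L_-\cap w^\perp.
\]
\end{corollary}

\begin{proof}
The metric $\sigma^*g$ is Ricci flat and K\"ahler, with K\"ahler form
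$-\sigma^*\rho_I$ of class~$\gamma$. By uniqueness, $\sigma^*g=g$. Rescale
$\omega$ so that $\omega=\rho_J+i\rho_K$. As $\sigma^*\omega=\bar\omega$, the
differential $d\sigma$ commutes with $J$ and anticommutes with $I$ and~$K$.
Thus, $d\sigma\circ A=-\tau(A)\circ d\sigma$ for all $A\in S$, where $\tau$ is
the reflection $(a,b,c)\mapsto(a,-b,c)$. Since $\tau$ is anti-holomorphic, so
is $\sigma\times\tau$, and the family $X\times S\to S$ is equivariant.

The real part of the base is the circle $b=0$, which is connected and
contains~$I$. For $A=aI+cK$ on this circle, $AJ=aK-cI$. Hence, $Y=(X,A)$ has
the holomorphic symplectic form
\[
\omega'=\rho_J+i(a\rho_K-c\rho_I),\qquad\sigma^*\omega'=\bar\omega'.
\]
Choose $(a,c)$ so that $\omega'_-=a\omega_--c\gamma$ is proportional to~$w$,
and apply \eqref{V} to~$Y$, which has the same Beauville--Bogomolov form
as~$X$.
\end{proof}

We say that $(Y,\sigma)$ is obtained from $(X,\sigma)$ by a \emph{rotation}.

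The second tool is the projectivity criterion \cite[Theorem~2]{H2}. Recall
that, by the theorems of Lefschetz and Kodaira, the integral $(1,1)$-classes
are the Chern classes of line bundles, and the integral K\"ahler classes are
those of ample line bundles. We call the latter classes \emph{ample}.

\begin{theorem}[Huybrechts]\label{projective}
An irreducible holomorphic symplectic manifold that has an integral
$(1,1)$-class $l$ with $(l,l)>0$ is projective. \qed
\end{theorem}

The third tool is the boundedness of polarized manifolds \cite{M}, \cite{KM};
see also \cite[\S1]{H3}.

\begin{theorem}[Matsusaka, Koll\'ar--Matsusaka]\label{KMthm}
Fix $k$ and $\delta$, and consider the pairs $(Y,\cA)$, where $Y$ is a
connected projective manifold of dimension $k$ with trivial canonical bundle
and $\cA$ is an ample line bundle with $\int_Yc_1(\cA)^k\le\delta$. These pairs
have only finitely many Hilbert polynomials $\chi(Y,\cA^t)$, and there is an
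integer $m>0$ such that $\cA^m$ is very ample for all of them. \qed
\end{theorem}

\begin{corollary}\label{bounded}
Fix $n$ and $\delta$. The real irreducible holomorphic symplectic manifolds
$(Y,\sigma)$ of dimension $2n$ that have a skew-invariant ample class $l$ with
$\int_Yl^{2n}\le\delta$ lie in finitely many equivariant deformation classes.
\end{corollary}

\begin{proof}
Write $l=c_1(\cL)$. The holomorphic line bundle
$\cA=\cL\otimes\overline{\sigma^*\cL}$ has Chern class~$2l$, and $\sigma$ lifts
to the anti-holomorphic involution $u\otimes\bar v\mapsto v\otimes\bar u$
of~$\cA$. Take $m$ as in Theorem~\ref{KMthm}, applied to $2n$ and
$2^{2n}\delta$. A basis of $H^0(Y;\cA^m)$ fixed by the induced anti-linear
involution embeds $Y$ into $\PP^N$ so that $\sigma$ becomes the coordinatewise
conjugation. By the Kodaira vanishing theorem, $N+1=\chi(Y,\cA^m)$. Hence,
there are finitely many possibilities for $N$ and for the Hilbert polynomial
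$P$ of the image, and we can assume both fixed.

The smooth subschemes of $\PP^N$ with Hilbert polynomial $P$ are parametrized
by an open part $H$ of the Hilbert scheme. It is quasi-projective over~$\R$,
see~\cite{G}, and $Y$ is a real point of~$H$. By passing repeatedly to the
singular locus, partition $H_{\mathrm{red}}$ into finitely many smooth locally
closed subvarieties $B$ defined over~$\R$. The universal family restricts to an
equivariant family over each~$B$, and each semialgebraic set $B_\R$ has
finitely many connected components \cite[Theorem~2.4.5]{BCR}. Finally, over
the connected component of $B(\C)$ containing~$Y$, all fibers are K\"ahler
deformations of~$Y$; hence, they are irreducible holomorphic symplectic,
see~\cite{Be}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{lemma}\label{key}
Let $(X,\sigma)$ be a real irreducible holomorphic symplectic manifold, and let
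$l\in L_-$ be a primitive vector with $(l,l)>0$ and $(l,\omega_-)\ne0$. Then
$l$ or $-l$ is ample on a manifold $(Y,\sigma)$ obtained from $(X,\sigma)$ by
one rotation.
\end{lemma}

\begin{proof}
For $x\in L_-$, put
\[
x'=(l,\omega_-)\,x-(x,\omega_-)\,l\in V.
\]
This vector vanishes if and only if $x\in\Z l$. Since $V$ is nondegenerate,
each nonzero $x'$ defines a hyperplane in~$V$, and countably many hyperplanes
cannot cover the nonempty open set~$\cK_-$. Hence, there is a class
$\gamma\in\cK_-$ with $(\gamma,x')\ne0$ for all $x\in L_-\smallsetminus\Z l$.
Let
\[
w=(l,\omega_-)\,\gamma-(l,\gamma)\,\omega_-.
\]
Then $w\ne0$, as $(w,\gamma)=(l,\omega_-)(\gamma,\gamma)\ne0$. Furthermore,
$(w,x)=(\gamma,x')$ for all $x\in L_-$, so that $L_-\cap w^\perp=\Z l$. By
Corollary~\ref{rotation}, a rotation produces a real manifold $(Y,\sigma)$ with
\[
L_-\cap H^{1,1}(Y)=\Z l.
\]
By Theorem~\ref{projective}, $Y$ has an ample class~$h$. The class
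$h-\sigma^*h$ is ample and skew-invariant; therefore, it is a nonzero multiple
of~$l$.
\end{proof}

\begin{lemma}\label{lattice}
There is a constant $d$, depending only on the rank $r$ of $L$ and on
$\lvert\det L\rvert$, such that for every real structure the space
$L_-\otimes\R$ is spanned by primitive vectors $l\in L_-$ with $0<(l,l)\le d$.
\end{lemma}

\begin{proof}
As $2L\subset L_+\oplus L_-\subset L$, one has
\[
0<\lvert\det L_-\rvert\le\lvert\det(L_+\oplus L_-)\rvert\le4^r\lvert\det L\rvert.
\]
There are finitely many isometry classes of integral lattices of given rank and
nonzero determinant \cite[Chapter~9, Theorem~1.1]{C}. Hence, it suffices to
find a constant for each single lattice~$L_-$. The open set $(x,x)>0$ in
$L_-\otimes\R$ is nonempty, as it contains~$\omega_-$, and so it contains a
basis consisting of rational vectors. Rescale them to primitive vectors and
take the largest of their squares.
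\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A complex deformation class $\cD$ determines $n$, $\mu$, and the constant $d$
of Lemma~\ref{lattice}. Let $(X,\sigma)$ be a real manifold with $X\in\cD$.
Since $(\omega_-,\omega_-)>0$, one of the spanning vectors $l$ given by
Lemma~\ref{lattice} is not orthogonal to~$\omega_-$. By Lemma~\ref{key},
$(X,\sigma)$ is equivariantly deformation equivalent to a manifold $(Y,\sigma)$
on which $l$ or $-l$ is ample, and $\int_Yl^{2n}\le\mu d^n$ by~\eqref{fujiki}.
By Corollary~\ref{bounded}, such manifolds lie in finitely many equivariant
deformation classes.

Keeping track of the K\"ahler classes does not affect the conclusion. Indeed,
the real fibers of the families used above carry continuously varying
skew-invariant K\"ahler classes: $[\rho_A]$ in Corollary~\ref{rotation} and the
hyperplane class in Corollary~\ref{bounded}. On a fixed real manifold, any two
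skew-invariant K\"ahler classes are joined by a segment in~$\cK_-$.
\end{proof}

\begin{remark}
The class $\cD$ enters the proof only through the numbers $n$, $\mu$, $r$, and
$\lvert\det L\rvert$. By \eqref{fujiki} and primitivity, the ring $H^*(X;\Z)$
determines the Beauville--Bogomolov form up to sign and, hence, these four
numbers. Thus, we also recover the version of Theorem~\ref{main}, pointed out
in~\cite{DIK}, in which only the underlying smooth manifold is fixed.
\end{remark}

\end{document}
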